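\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{defn}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Edit}{\operatorname{Edit}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\Xout}{\widetilde{X}_v}
\newcommand{\Yv}{\mathcal{Y}_v}

\title{A Short Proof of the Cell-Probe Bounds\\ for Online Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We simplify the proof of the lower bound of Clifford, Jalsenius and Sach for online edit distance and longest common subsequence. In these problems a string of length $n$ is compared with the end of a stream every time the stream grows by a symbol.
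\begin{itemize}
\item Their main theorem is that both problems need $\Omega(\sqrt{\log n}/(\log\log n)^{3/2})$ expected amortised bit probes per output over four symbols. We prove it in full from one union bound and a short guessing argument.
\item The same guessing argument gives their lower bounds for convolution and Hamming distance. We construct the hard distributions from scratch, without the cyclic codes used before.
\item Finally, we derive their $O((\log^2 n)/w)$ upper bound for edit distance, where $w$ is the word size, from a single invariant.
\end{itemize}
\end{abstract}

\section{Introduction}

Pattern matching in a stream is one of the few settings in which unconditional time lower bounds are known for natural string problems. Clifford, Jalsenius and Sach~\cite{CJS15} proved the first such bounds for edit distance and longest common subsequence (LCS). Our purpose is to give a short proof of that result, which is Theorem~\ref{thm:lcs} below. We also reprove the other two theorems of their paper, and we keep their numbering. No lemma from earlier work on these problems is assumed. Throughout, $[q]=\{0,\dots,q-1\}$ and $w$ is the word size.

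\paragraph{Hamming distance and convolution}
We begin with the two problems in which symbols are compared position by position.

\begin{problem}[\textbf{Online Hamming distance and convolution}]
A string $F\in[q]^n$ is fixed, and a stream over $[q]$ is revealed symbol by symbol. Let $S(r)$ be the string of the last $r$ symbols revealed. After every arrival we must report $\Ham(F,S(n))$ in the \emph{Hamming distance problem}, and the inner product of $F$ and $S(n)$ in the \emph{convolution problem}.
\end{problem}

\begin{thm}[\cite{CJS15}]\label{thm:conham}
Let $q\geq2$ and $w\geq1$. Put $\delta=\lfloor\log q\rfloor$ for convolution and $\delta=\lfloor\log\min(q,n)\rfloor$ for Hamming distance. Every randomised cell-probe algorithm for either problem has expected amortised cost
\[
\Omega\left(\frac{\delta\log n}{w+\log\log n}\right)
\]
per output. Except for Hamming distance with $q=2$, this remains true for outputs modulo~$q$.
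\end{thm}

The two provisos for Hamming distance are not stated in~\cite{CJS15}, but they cannot be dropped. The cap on $\delta$, which appears in~\cite{CJS19}, is needed because all symbols absent from $F$ can be treated as one. For $q=2$, the parity of the distance depends only on the parity of the number of ones in $S(n)$, which a circular buffer maintains with $O(1)$ probes per arrival.

\paragraph{Edit distance and LCS}
Let $\Edit(A,B)$ be the least number of insertions, deletions and replacements that turn $A$ into $B$. Let $\LCS(A,B)$ be the greatest length of a common subsequence.

\begin{problem}[\textbf{Online edit distance and LCS}]
In the same setting, after every arrival we must report $\min_r\Edit(F,S(r))$ in the \emph{edit distance problem}, and $\LCS(F,S(n))$ in the \emph{LCS problem}.
\end{problem}

\begin{thm}[Main theorem, \cite{CJS15}]\label{thm:lcs}
Let $q\geq4$ and $w=1$. Every randomised cell-probe algorithm for the edit distance problem or the LCS problem has expected amortised cost
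\[
\Omega\left(\frac{\sqrt{\log n}}{(\log\log n)^{3/2}}\right)
\]
per output. This remains true if each output is given succinctly as its difference from the previous one, and even if only its parity is reported.
\end{thm}

In the other direction, polylogarithmically many probes are enough for edit distance.

\begin{thm}[\cite{CJS15}]\label{thm:upper}
For any $w$ and any $q$ polynomial in $n$, there is a cell-probe algorithm for the edit distance problem with amortised cost $O(\lceil(\log^2n)/w\rceil)$ per output.
\end{thm}

\subsection{Prior work}

All the lower bounds use the information transfer method of P\u{a}tra\c{s}cu and Demaine~\cite{PD06}. Clifford and Jalsenius~\cite{CJ11} applied it to online convolution, using a fixed string with ones at power-of-two distances from its end. Clifford, Jalsenius and Sach~\cite{CJS13} then treated Hamming distance by a construction involving vector sums and cyclic codes. Both results assume $w=\Omega(\log n)$, as does their combined journal version~\cite{CJS19}. Small words, edit distance and LCS were dealt with in~\cite{CJS15}. A later variant of the method~\cite{CJS16} handles bit streams and large words for a different distance measure. We know of no proof of Theorem~\ref{thm:lcs} other than the original one.

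\subsection{The cell-probe model}

In the cell-probe model~\cite{Yao81} the memory is an unbounded array of $w$-bit cells. An arrival costs the number of distinct cells accessed while it is processed, and we may assume that none of them is read twice. The algorithm is given $F$, the arriving symbol and its index in the stream for free. Anything else it needs from the past must come from memory. As in~\cite{CJS15}, a randomised algorithm always answers correctly and is charged its expected cost on a worst-case input.

\subsection{Technical contributions}

\paragraph{The main theorem}
From~\cite{CJS15} we take the hard distribution of padded coin flips, with minor changes, and the plan of comparing LCS and edit distance with Hamming distance. The statements of Lemmas~\ref{lem:straight} and~\ref{lem:squeeze} are theirs. We replace each of the three long steps of their proof.

First, they compare LCS with Hamming distance by confining matches to boxes, deriving an exact length formula and analysing the paths through a balanced random matrix case by case. We use a union bound instead. If $F$ has $k$ ones and the padding has length $\rho$, then there are at most $(2k)^s$ ways to shift the alignment $s$ times, and each is profitable with probability at most $e^{-\rho^2s/(4k)}$. Counting alignments is a standard tool for random strings, going back to Chv\'atal and Sankoff~\cite{CS75}.

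Second, the comparison fails at some arrivals. They deal with this by two averaging arguments, which select good values of the conditioning and then a fixed set of good arrivals. We record the failures as error bits and subtract their entropy, as in the proof of Fano's inequality.

Third, they handle small words by mixing two encodings, restricting attention to fast nodes and bootstrapping an implicit inequality. We keep their idea of identifying a cell by the time at which it is read, but we let a simulator guess those times at random. The resulting bound is linear in the numbers of reads, so it can be summed directly over all nodes.

\paragraph{The other two theorems}
For Hamming distance we use the idea from~\cite{CJS13} of making the outputs display sums of binary vectors. We need only the average entropy of such a sum, and so a collision estimate of the kind used in coin weighing~\cite{ER63} replaces the cyclic codes. Our algorithm has the update schedule and the truncated columns of~\cite{CJS15}. A change of variable reduces its correctness to one short lemma.

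\subsection{Organisation}

Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:overall} derives the lower bounds from four lemmas. Sections~\ref{sec:hard} to~\ref{sec:transfer} complete the proof of Theorem~\ref{thm:lcs}. Section~\ref{sec:conham} is needed only for Theorem~\ref{thm:conham}, and Section~\ref{sec:upper} only for Theorem~\ref{thm:upper}.

\section{Setup for the lower bounds}\label{sec:setup}

\subsection{Notation}

Logarithms are binary, $H$ denotes entropy, and $n$ is sufficiently large. For a string $A$ we write $A\pos{j}$ for the symbol $j$ places from its right end, so that $A\pos{0}$ is the last symbol.

A \emph{hard distribution} consists of a string $F$, a length $b\leq\sqrt n$ and a distribution on \emph{blocks} of $b$ symbols. Put
\[
k=\lfloor\log(n/b)\rfloor,\qquad m=2^k,\qquad M=\lceil n/b\rceil .
\]
Then $k=\Theta(\log n)$ and $n/2<mb\leq n$. The stream is a sequence of independent blocks $X_{-M},\dots,X_{m-1}$, and it has length at most $3n$. The blocks of negative index serve to fill the window. For $t\in[m]$, \emph{round $t$} consists of the $b$ arrivals of $X_t$. We write $Y_t$ for the outputs of that round and $S_t$ for the last $n$ symbols at its end.

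By fixing the random bits that minimise the expected cost on this stream, we may assume that the algorithm is deterministic. Let $T$ be its number of cell reads in rounds $0,\dots,m-1$.

\subsection{Information transfer}

Consider the complete binary tree whose leaves are the $m$ rounds in order. The two subtrees of an internal node $v$ span its \emph{left interval} and its \emph{right interval}, each consisting of $\ell_v$ rounds. Let $\Xout$ be the sequence of all blocks outside the left interval, and let $\Yv$ be the outputs of the right interval.

Let $R_v$ be the number of reads in the right interval. The \emph{information transfer} $I_v$ is the number of those reads whose cell was last written in the left interval. Summing over internal nodes,
\begin{equation}\label{eq:sums}
\sum_v\ell_v=\frac{km}{2},\qquad \sum_vR_v\leq kT,\qquad \sum_vI_v\leq T.
\end{equation}
The first two relations hold because there are $k$ levels. The third holds because a read can count towards $I_v$ only if $v$ is the lowest common ancestor of its round and the round in which its cell was last written.

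\section{Proofs of the lower bounds}\label{sec:overall}

In each problem the outputs will reveal, possibly with errors, a sum of earlier inputs taken at power-of-two distances.

\begin{defn}[\textbf{Rate}]
A hard distribution has \emph{rate} $\eta$ if there are maps $\varphi$ and $\psi$ into a finite abelian group such that the variables
\begin{equation}\label{eq:error}
z_t=\varphi(X_t)\qquad\text{and}\qquad e_t=\psi(Y_t)-\sum_{i\in[k]}z_{t-2^i}
\end{equation}
satisfy $H(z_0)-H(e_t)\geq\eta b$ for all $t\in[m]$.
\end{defn}

The following two lemmas are proved in Sections~\ref{sec:hard} and~\ref{sec:conham}, respectively.

\begin{lem}\label{lem:rate-lcs}
The edit distance and LCS problems over four symbols, with outputs modulo~$2$, have hard distributions of rate $\Omega(1/\sqrt{\log n\cdot\log\log n})$.
\end{lem}

\begin{lem}\label{lem:rate-ham}
Each problem in Theorem~\ref{thm:conham} has a hard distribution of rate $\Omega(\delta)$.
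\end{lem}

A positive rate forces the outputs to have large entropy at every node.

\begin{lem}\label{lem:entropy}
Under a hard distribution of rate $\eta$, every internal node $v$ has $H(\Yv\mid\Xout)\geq\eta b\ell_v$.
\end{lem}

\begin{proof}
Suppose we are given $\Xout$, $\Yv$ and the errors $e_t$ of the right interval. We can then recover the values $z_a$ of the left interval, from last to first. Indeed, take $t=a+\ell_v$ in~\eqref{eq:error}. The term with $2^i=\ell_v$ is $z_a$. The terms with smaller $i$ come after $a$, and those with larger $i$ come before the left interval, so all of these are already known. The $\ell_v$ recovered values are independent of each other and of $\Xout$. Hence
\[
\ell_vH(z_0)\;\leq\;H(\Yv\mid\Xout)+\sum_tH(e_t)\;\leq\;H(\Yv\mid\Xout)+\ell_v\big(H(z_0)-\eta b\big),
\]
where $t$ ranges over the right interval.
\end{proof}

On the other hand, this entropy must be paid for by reads. We prove this in Section~\ref{sec:transfer}.

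\begin{lem}\label{lem:guess}
For every internal node $v$,
\[
H(\Yv\mid\Xout)\;\leq\;(w+\log k)\,\E[I_v]+\frac2k\,\E[R_v].
\]
\end{lem}

\subsection{Summing over the tree}

\begin{proof}[Proof of Theorems~\ref{thm:conham} and~\ref{thm:lcs}]
Combine Lemmas~\ref{lem:entropy} and~\ref{lem:guess} and sum over $v$ using~\eqref{eq:sums}. This gives
\[
\eta b\cdot\frac{km}{2}\;\leq\;(w+\log k+2)\,\E[T].
\]
As $mb>n/2$ and there are at most $3n$ arrivals, the expected amortised cost is
\[
\Omega\left(\frac{\eta\log n}{w+\log\log n}\right).
\]
Lemma~\ref{lem:rate-ham} now gives Theorem~\ref{thm:conham}. Lemma~\ref{lem:rate-lcs} gives Theorem~\ref{thm:lcs} for parities, and hence for exact outputs. An algorithm that reports differences can maintain the parity with $O(1)$ extra probes per arrival, so the bound holds for it too.
\end{proof}

\section{A hard distribution for edit distance and LCS}\label{sec:hard}

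We use the alphabet $\{0,1,\diamond,\star\}$ and set
\[
\rho=\Big\lceil2\sqrt{\log n\cdot\ln(22\log n)}\,\Big\rceil,\qquad b=\rho+1.
\]
Since $k\leq\log n$, we have $\rho^2\geq4k\ln(22k)$. A block is $X_t=\diamond^{\rho}z_t$, where $z_t$ is a uniformly random bit. For $j\in[n]$, let
\[
F\pos{j}=
\begin{cases}
\diamond&\text{if $b$ does not divide $j$,}\\
1&\text{if $j=b2^i$ for some $i\in[k]$,}\\
\star&\text{otherwise.}
\end{cases}
\]
The strings $F$ and $S_t$ have their diamonds in the same positions. Let $N$ be the number of these positions. The other symbols of $S_t$ are $S_t\pos{ba}=z_{t-a}$ for $a\in[M]$, and so
\begin{equation}\label{eq:ham}
n-\Ham(F,S_t)=N+\sum_{i\in[k]}z_{t-2^i}.
\end{equation}
The padding usually makes this straight alignment optimal, as we show in Section~\ref{sec:union}.

\begin{lem}\label{lem:straight}
For each $t\in[m]$, with probability at least $9/10$, $\LCS(F,S_t)=n-\Ham(F,S_t)$.
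\end{lem}

When that happens the edit distance is determined as well.

\begin{lem}\label{lem:squeeze}
At the end of round $t$,
$\;n-\LCS(F,S_t)\leq\min_r\Edit(F,S(r))\leq\Ham(F,S_t)$.
\end{lem}

\begin{proof}
For the second inequality take $r=n$ and use only replacements. For the first, let $d=\Edit(F,S(r))$. At least $\max(n,r)-d$ symbols of the longer string are untouched by the edits, and they form a common subsequence of $F$ and $S(r)$. At most $\max(n,r)-n$ symbols of $S(r)$ lie outside $S_t$. Thus $\LCS(F,S_t)\geq n-d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rate-lcs}]
Work in $\Z_2$ and let $y$ be the last output of round $t$. Put $\psi(Y_t)=y-N$ for LCS and $\psi(Y_t)=n-y-N$ for edit distance. By~\eqref{eq:ham} and Lemmas~\ref{lem:straight} and~\ref{lem:squeeze}, the bit $e_t$ is zero with probability at least $9/10$, so $H(e_t)<1/2$. As $H(z_0)=1$, the distribution has rate $1/(2b)$.
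\end{proof}

\section{Comparing LCS with Hamming distance}\label{sec:union}

We use Hoeffding's inequality~\cite{Hoe63}: a sum of at most $r$ independent variables, each confined to an interval of length one, exceeds its mean by $u>0$ or more with probability at most $e^{-2u^2/r}$.

\begin{proof}[Proof of Lemma~\ref{lem:straight}]
For a vector of shifts $c=(c_0,\dots,c_{k-1})\in\Z^k$, put $c_{-1}=0$ and
\[
s(c)=\sum_{i\in[k]}|c_i-c_{i-1}|,\qquad
A(c)=\{2^i+c_i: i\in[k]\}\cap[M],\qquad
Z(c)=\sum_{a\in A(c)}z_{t-a}.
\]
We first show that
\begin{equation}\label{eq:shifts}
\LCS(F,S_t)\;\leq\;N+\max_c\Big(Z(c)-\frac{\rho\,s(c)}{2}\Big).
\end{equation}
A common subsequence matches only ones and diamonds. If it matches the one at $F\pos{b2^i}$, define $c_i$ so that its partner is $S_t\pos{b(2^i+c_i)}$. Otherwise let $c_i=c_{i-1}$. Then at most $Z(c)$ ones are matched. Cut both strings at the matched ones, so that diamonds are matched only between corresponding pieces. If $F\pos{b2^i}$ is matched, the pieces immediately to the right of it and of its partner differ by $\rho|c_i-c_{i-1}|$ in their numbers of diamonds. So at least $\rho s(c)$ of the $2N$ diamonds in the two strings are unmatched. This proves~\eqref{eq:shifts}.

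Now fix $c$ with $s(c)=s\geq1$. After cancelling common terms, $Z(c)-Z(0)$ is a signed sum of at most $2k$ independent bits. Its mean is $(|A(c)|-k)/2\leq0$. By Hoeffding's inequality,
\[
\Pr\Big[Z(c)-Z(0)\geq\frac{\rho s}{2}\Big]\;\leq\;e^{-\rho^2s^2/(4k)}\;\leq\;(22k)^{-s}.
\]
There are at most $(2k)^s$ such vectors $c$, because the vector of differences $c_i-c_{i-1}$ determines $c$ and is a sum of $s$ signed unit vectors. Hence the maximum in~\eqref{eq:shifts} is attained at $c=0$, except with probability at most $\sum_{s\geq1}11^{-s}=1/10$. In that case $\LCS(F,S_t)\leq N+Z(0)=n-\Ham(F,S_t)$, and the straight alignment achieves this length.
\end{proof}

\section{Bounding the information transfer by guessing}\label{sec:transfer}

We use Gibbs' inequality~\cite{CT06}: if $Q\geq0$ and $\sum_yQ(y)\leq1$, then $H(Y)\leq\E[-\log Q(Y)]$ for every discrete random variable $Y$.

\begin{proof}[Proof of Lemma~\ref{lem:guess}]
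Fix $\Xout$ and consider the following random simulation, which does not know the blocks of the left interval. It runs the algorithm up to the start of the left interval, skips that interval, and continues through the right interval with its own, now outdated, copy of the memory. Writes are applied to this copy. Each read in the right interval is answered, independently, from the copy with probability $1-1/k$, and by a uniformly random word with probability $1/k$. Let $Q(y)$ be the probability that the simulation completes the right interval with outputs $y$.

Now take any blocks for the left interval and consider the true run. Suppose the simulation chooses a random word, and gets the correct one, at the $I_v$ reads of the information transfer, and uses its copy at all other reads. Then it follows the true run step by step, since its copy is correct for every cell not last written in the left interval. Therefore
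\[
Q(\Yv)\;\geq\;\Big(\frac{2^{-w}}{k}\Big)^{I_v}\Big(1-\frac1k\Big)^{R_v}.
\]
For $k\geq2$ we have $-\log(1-1/k)\leq2/k$, so $-\log Q(\Yv)\leq(w+\log k)I_v+2R_v/k$. Apply Gibbs' inequality and average over $\Xout$.
\end{proof}

This completes the proof of Theorem~\ref{thm:lcs}.

\section{Hard distributions for convolution and Hamming distance}\label{sec:conham}

In this section we prove Lemma~\ref{lem:rate-ham}. Every construction has $e_t=0$, so its rate is $H(z_0)/b$.

\subsection{Convolution and small alphabets}

For convolution take $b=1$ and let $X_t=z_t$ be uniform in $\Z_q$. Let $F\pos{2^i}=1$ for $i\in[k]$, with zeros elsewhere. The output is $\sum_iz_{t-2^i}$ modulo $q$, and the rate is $\log q$.

For Hamming distance with $q\geq3$, replace the zeros of $F$ by twos and let $z_t$ be a uniform bit. The output is $n-\sum_iz_{t-2^i}$ modulo $q$, and the rate is $1$.

For exact Hamming distance with $q=2$, take $b=3$ and a uniform bit $z_t$. Let $X_t=(z_t,1-z_t,0)$ if $n\equiv1\pmod 3$, and $X_t=(0,z_t,1-z_t)$ otherwise. The number $C$ of ones in $S_t$ then depends only on $n$. Let $F$ have ones opposite the $k$ symbols $z_{t-2^i}$ of $S_t$, and zeros elsewhere. The last output of round $t$ is $C+k-2\sum_iz_{t-2^i}$, and the rate is $1/3$.

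\subsection{Hamming distance over large alphabets}

Let $\mu=\lfloor\min(q,n)^{1/8}\rfloor$. If $\mu<18$ then $\delta=O(1)$ and the constructions above suffice, so assume that $\mu\geq18$. We use the alphabet $[2\mu^2]\cup\{\diamond,\star\}$ and blocks of length $b=8\mu^3\leq\sqrt n$.

\paragraph{The fixed string}
Each symbol $\sigma\in[2\mu^2]$ has a vector $g_\sigma\in\{0,1\}^\mu$, to be chosen later. Define an array $G$ of length $2\mu^3$ as follows: for $r\in[\mu]$, the entry $G[\sigma\mu+r]$ is $\sigma$ if $g_\sigma[r]=1$, and $\star$ otherwise. Set $F\pos{b2^i+a}=G[a]$ for all $i\in[k]$ and $a\in[2\mu^3]$, and fill the rest of $F$ with~$\star$.

\paragraph{The blocks}
A block $X[0],\dots,X[b-1]$ starts as $\diamond^b$ and is filled in steps $j=0,\dots,\mu^2-1$. Put $u_j=2\mu^3+j(\mu+1)$. In step $j$, call $\sigma\in[2\mu^2]$ \emph{available} if $X[u_j-\sigma\mu]$ is still a diamond. Choose a uniformly random set $U_j$ of $\mu$ available symbols, and write each $\sigma\in U_j$ at position $u_j-\sigma\mu$.

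All these positions lie in the first half of the block. Step $j$ involves only positions congruent to $j$ modulo $\mu$. Fewer than $\mu$ earlier steps used this residue class, and each filled $\mu$ positions. So at least $\mu^2$ symbols are always available.

\paragraph{The outputs}
Define $\varphi(X)\in\Z_q^b$ by letting entry $u$ count the indices $a\leq u$ with $G[a]=X[u-a]$. When $X_t[u]$ arrives, the symbol $G[a]$ in the $i$-th copy of $G$ faces $X_{t-2^i}[u-a]$ if $a\leq u$. Otherwise it faces a diamond in the second half of the preceding block. Subtracting each output of round $t$ from $n$ therefore gives the vector $\sum_iz_{t-2^i}$ modulo $q$, as required.

The next lemma shows that the rate is at least $\frac1{16}\log(\mu/9)=\Omega(\delta)$, which completes the proof of Lemma~\ref{lem:rate-ham}.

\begin{lem}
For some choice of the vectors $g=(g_\sigma)$, we have $H(\varphi(X))\geq\frac12\mu^3\log(\mu/9)$.
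\end{lem}

\begin{proof}
A symbol $\sigma$ written in step $j$ adds $g_\sigma$ to entries $u_j,\dots,u_j+\mu-1$ of $\varphi(X)$. These ranges are disjoint and $\mu<q$, so $\varphi(X)$ determines all the integer vectors $V_j=\sum_{\sigma\in U_j}g_\sigma$. Choose $g$ uniformly at random, independently of $X$. By the chain rule,
\begin{equation}\label{eq:chain}
H(\varphi(X)\mid g)\;\geq\;\sum_{j\in[\mu^2]}H(V_j\mid g,U_0,\dots,U_{j-1}).
\end{equation}
Fix $U_0,\dots,U_{j-1}$. Let $U,U'$ be independent choices for $U_j$, with sums $V,V'$. Any given $\lceil\mu/2\rceil$ symbols all lie in $U'$ with probability at most $\mu^{-\mu/2}$. Thus $|U\cap U'|\geq\mu/2$ with probability at most $2^\mu\mu^{-\mu/2}$. Otherwise the symmetric difference has size $d>\mu$. Given such $U$ and $U'$, the $\mu$ coordinates of $V-V'$ are independent signed sums of $d$ fair bits, and each vanishes with probability at most $\binom{d}{\lfloor d/2\rfloor}2^{-d}\leq\mu^{-1/2}$. Altogether,
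\[
\Pr[V=V']\;\leq\;(2^\mu+1)\mu^{-\mu/2}\;\leq\;(9/\mu)^{\mu/2}.
\]
By Jensen's inequality, $H(V\mid g)\geq-\log\Pr[V=V']$. Each term of~\eqref{eq:chain} is therefore at least $\frac12\mu\log(\mu/9)$, and some $g$ does at least as well as the average.
\end{proof}

\section{A cell-probe algorithm for edit distance}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. Write $F=f_1\cdots f_n$ and let $x_1,x_2,\dots$ be the stream.

\subsection{Summaries of the dynamic programming table}

For $0\leq j\leq n$, let $D_i(j)$ be the least edit distance between $f_1\cdots f_j$ and a suffix of $x_1\cdots x_i$. The required output is $d_i=D_i(n)$. Put $B_i(j)=D_i(j)+n-j$. The usual recurrence~\cite{Sel80} becomes $B_0(j)=B_i(0)=n$ and
\begin{equation}\label{eq:dp}
B_i(j)=\min\big\{B_i(j-1),\;B_{i-1}(j)+1,\;B_{i-1}(j-1)-\mathbf{1}[f_j=x_i]\big\}.
\end{equation}
In particular, $B_i$ is non-increasing with minimum $d_i$, and $d_i\leq d_{i-1}+1$.

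The \emph{$r$-summary} at time $i$ is the list $d_i,p_0,\dots,p_{r-1}$, where $p_a$ is the least $j$ with $B_i(j)\leq d_i+a$. It has $O(\log n)$ bits per entry and carries exactly the same information as the function $\min(B_i,d_i+r)$. A shorter summary is a prefix of a longer one.

\begin{lem}\label{lem:summary}
For $r\geq2$, the $r$-summary at time $i-1$ and the symbol $x_i$ determine the $(r-2)$-summary at time $i$.
\end{lem}

\begin{proof}
Let $h=d_{i-1}+r$. In~\eqref{eq:dp}, a value of $B_{i-1}$ that is at least $h$ only produces terms that are at least $h-1$. By induction on $j$, the function $\min(B_{i-1},h)$ and the symbol $x_i$ therefore determine $\min(B_i,h-1)$. This is enough, since $h-1\geq d_i+r-2\geq d_i$.
\end{proof}

\subsection{The algorithm and its cost}

Let $P$ be the least power of two with $P\geq n$, and let $\lambda(i)=\gcd(i,P)$. At arrival $i$ the algorithm stores $x_i$ and the $2\lambda(i)$-summary at time $i$, whose first entry is the output. With $\lambda=\lambda(i)$, it computes this summary by reading the last $\lambda$ symbols and the $4\lambda$-summary at time $i-\lambda$, and applying Lemma~\ref{lem:summary} $\lambda$ times.

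The summary to be read is always available. At time $0$ it is known in advance. If $\lambda<P$ then $\lambda(i-\lambda)\geq2\lambda$, so it is a prefix of the stored summary. If $\lambda=P$ then the stored $2P$-summary determines all of $B_{i-\lambda}$, whose values are at most $n$.

Arrival $i$ thus accesses $O(\lambda(i)\log n)$ bits in a constant number of contiguous ranges. Over the first $K$ arrivals, each power of two contributes at most $K$ to $\sum_i\lambda(i)$, so this sum is $O(K\log n)$. The amortised cost is $O(1+(\log^2n)/w)$, which proves Theorem~\ref{thm:upper}.

If $F$ is supplied as input instead of being known to the algorithm, we preprocess it as in~\cite{CJS15}. We tabulate the summary to be written as a function of $\lambda$, the last $\lambda$ symbols and the summary read. A look-up reads $O(\lambda\log n)$ further bits, so the bound is unchanged.

\begin{thebibliography}{99}

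\bibitem{CS75}
V.~Chv\'atal and D.~Sankoff. Longest common subsequences of two random sequences. \emph{Journal of Applied Probability} 12(2), 1975, 306--315.

\bibitem{CJ11}
R.~Clifford and M.~Jalsenius. Lower bounds for online integer multiplication and convolution in the cell-probe model. In \emph{ICALP 2011}. Full version: arXiv:1101.0768.

\bibitem{CJS13}
R.~Clifford, M.~Jalsenius and B.~Sach. Tight cell-probe bounds for online Hamming distance computation. In \emph{SODA 2013}. arXiv:1207.1885.

\bibitem{CJS15}
R.~Clifford, M.~Jalsenius and B.~Sach. Cell-probe bounds for online edit distance and other pattern matching problems. In \emph{SODA 2015}. arXiv:1407.6559.

\bibitem{CJS16}
R.~Clifford, M.~Jalsenius and B.~Sach. The complexity of computation in bit streams. 2015. arXiv:1504.00834.

\bibitem{CJS19}
R.~Clifford, M.~Jalsenius and B.~Sach. Time bounds for streaming problems. \emph{Theory of Computing} 15(2), 2019, 1--31. arXiv:1412.6935.

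\bibitem{CT06}
T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem{ER63}
P.~Erd\H{o}s and A.~R\'enyi. On two problems of information theory. \emph{Publications of the Mathematical Institute of the Hungarian Academy of Sciences} 8, 1963, 229--243.

\bibitem{Hoe63}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58(301), 1963, 13--30.

\bibitem{PD06}
M.~P\u{a}tra\c{s}cu and E.~D. Demaine. Logarithmic lower bounds in the cell-probe model. \emph{SIAM Journal on Computing} 35(4), 2006, 932--963.

\bibitem{Sel80}
P.~H. Sellers. The theory and computation of evolutionary distances: pattern recognition. \emph{Journal of Algorithms} 1(4), 1980, 359--373.

\bibitem{Yao81}
A.~C.-C. Yao. Should tables be sorted? \emph{Journal of the ACM} 28(3), 1981, 615--628.

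\end{thebibliography}

\end{document}
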